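\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\PSL}{\operatorname{PSL}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}

\begin{document}

\title[Sharp criteria for left-orderability]{Sharp criteria for promoting circular-orderability to left-orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Clay and Ghaswala proved that a group $G$ is left-orderable if every product $G\times\ZZ/n\ZZ$ is circularly-orderable. We show that it is enough to test infinitely many multiples of each finite order occurring in $G/G'$, and that this is optimal. We also classify obstruction spectra, answering a question of theirs: every set closed under taking multiples occurs, and those which occur for finitely generated groups are exactly the eventually periodic ones. Finally, we give a necessary and sufficient condition for an arbitrary product $G\times H$ to be circularly-orderable, and prove that $G$ is left-orderable if and only if all of its direct powers are circularly-orderable, with a sharp bound on the power required.
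\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{left-orderable} if it carries a total ordering preserved by left multiplication, and \emph{circularly-orderable} if it carries a cyclic ordering preserved by left multiplication. For a countable group these conditions amount to the existence of a faithful orientation-preserving action on $\RR$ and on $S^1$ respectively.

Bell, Clay and Ghaswala \cite[Theorem 1.1]{BCG} proved that $G$ is left-orderable precisely when $G\times\ZZ/n\ZZ$ is circularly-orderable for every $n\geq 2$. Fewer values of $n$ are known to suffice in some situations. A theorem of Morris \cite[Theorem 4.15]{BCG} says that if $G\neq\{id\}$ is finitely generated with no nontrivial left-orderable quotient, and $G/G'$ has exponent $e$, then each progression $e,em,em^2,\dots$ with $m\geq 2$ contains an $n$ for which $G\times \ZZ/n\ZZ$ is not circularly-orderable. Clay and Ghaswala \cite[Theorem 3.6]{CG} showed that $G\times\ZZ/n\ZZ$ is circularly-orderable if and only if some circular ordering of $G$ has Euler class divisible by $n$. They deduced that one value of $n$ suffices for fundamental groups of irreducible rational homology $3$-spheres.

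This paper determines which values of $n$ are needed in general. We prove:

\begin{theorem}\label{main}
Let $G$ be a group and $d\geq 1$. If $G\times\ZZ/n\ZZ$ is circularly-orderable for infinitely many multiples $n$ of $d$, then the subgroup $G[d]=\{g\in G\mid g^d\in G'\}$ is left-orderable.

Consequently, $G$ is left-orderable if and only if each integer $d\geq1$ that is the order of an element of $G/G'$ has infinitely many multiples $n$ for which $G\times\ZZ/n\ZZ$ is circularly-orderable.
\end{theorem}

Thus any infinite set of values of $n$, however sparse, forces $G'$ to be left-orderable. Write $e(G)$ for the exponent of the torsion subgroup of $G/G'$. If $e(G)$ is finite, as it is for finitely generated groups, then any infinite set of multiples of $e(G)$ forces $G$ to be left-orderable. The criterion is optimal for every possible set of orders in $G/G'$ (Corollary \ref{optimal}). For finitely presented groups one explicit value of $n$ is enough (Proposition \ref{single}).

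The \emph{obstruction spectrum} $\Ob(G)$ of a circularly-orderable group is the set of $n>1$ for which $G\times\ZZ/n\ZZ$ fails to be circularly-orderable. In \cite{BCG} the set $4\NN$ and all unions of sets $p\NN$ with $p$ prime are realized as spectra, and \cite[Question 4.18]{BCG} asks whether every set closed under taking multiples can be realized. The answer is yes, but Theorem \ref{main} imposes a restriction on finitely generated groups, and this turns out to be the only one. Call $S\subset\NN$ \emph{eventually periodic} if for some $e\geq 1$ and all large $n$ we have $n\in S\Leftrightarrow n+e\in S$.

\begin{theorem}\label{spectra}
Let $S\subset\NN_{>1}$.
\begin{enumerate}
\item $S$ is the obstruction spectrum of a circularly-orderable group if and only if it is closed under taking multiples. The group can be chosen countable and torsion-free.
\item $S$ is the obstruction spectrum of a finitely generated circularly-orderable group if and only if it is closed under taking multiples and eventually periodic. The group can be chosen finitely presented and torsion-free.
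\end{enumerate}
\end{theorem}

The cyclic factors can also be replaced by copies of $G$. Let $\Omega(e)$ denote the number of prime factors of $e$, counted with multiplicity.

\begin{theorem}\label{powers}
A group $G$ is left-orderable if and only if $G^k$ is circularly-orderable for all $k\geq1$. If $e=e(G)$ is finite, then $G$ is left-orderable if and only if $G^{\Omega(e)+2}$ is circularly-orderable. For no value of $e$ can $\Omega(e)+2$ be lowered, even among finitely presented torsion-free groups.
\end{theorem}

Direct powers of amenable groups were treated by Clay and Ghaswala \cite[Section 5]{CG}. They also ask for necessary and sufficient conditions for a product $G\times H$ to be circularly-orderable \cite[Problem 1.2]{CG}, and give such conditions when one factor is cyclic or, under further hypotheses, has a bi-invariant circular ordering. Our last theorem makes no assumption on the factors. We call a group \emph{inert} if it is nontrivial, finitely generated, and has no nontrivial left-orderable quotient.

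\begin{theorem}\label{products}
The group $G\times H$ is circularly-orderable if and only if, possibly after exchanging $G$ and $H$, there are a circularly-orderable group $C$ and homomorphisms $\phi:G\to C$ and $\psi:H\to C$ with left-orderable kernels such that
\begin{enumerate}
\item either $C=S^1$, or $\psi(H)$ is a finite cyclic central subgroup of $C$; and
\item $\phi(J)\neq\psi(K)$ for all inert subgroups $J\subset G$ and $K\subset H$.
\end{enumerate}
In particular, if $G\times H$ is circularly-orderable then $G'$ or $H'$ is left-orderable.
\end{theorem}

The proof in \cite{BCG} rests on a theorem of Tararin about relatively convex subgroups. We use translation numbers instead, starting from the observation that a central factor $\ZZ/n\ZZ$ makes the translation number additive up to an error of $1/n$. In particular we do not assume \cite[Theorem 1.1]{BCG}.

\subsection{Organization.} Section \ref{background} collects the classical facts that we use. Theorem \ref{main} is proved in Section \ref{main section}. Section \ref{product section} proves Theorem \ref{products} and the criteria in Theorem \ref{powers}. Section \ref{spectrum section} constructs one family of groups which yields Theorem \ref{spectra} and all of the sharpness statements.

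\section{Background}\label{background}

Throughout, $\NN=\{1,2,\dots\}$, the trivial group is left-orderable, and actions on $\RR$ and $S^1=\RR/\ZZ$ are by orientation-preserving homeomorphisms. We write $\mu_n$ for the subgroup of $S^1$ of order $n$. General references are \cite{Calegari, DNR, Ghys}.

\subsection{Lexicographic orderings and inert subgroups}
Torsion-free abelian groups are left-orderable, and finite circularly-orderable groups are cyclic. If $G\to C$ has left-orderable kernel and $C$ is left-orderable (respectively circularly-orderable), then so is $G$, by the lexicographic construction. We often use this in the following form; compare \cite[Lemma 4.7]{BCG}.

\begin{lemma}\label{lex}
Let $\phi:G\to C$ be a homomorphism and $Z\cong\ZZ/n\ZZ$ a central subgroup of $C$. The kernel of the map $G\times Z\to C$, $(g,x)\mapsto\phi(g)x$, is isomorphic to $\phi^{-1}(Z)$. Hence if $C$ is circularly-orderable and $\phi^{-1}(Z)$ is left-orderable, then $G\times\ZZ/n\ZZ$ is circularly-orderable.
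\end{lemma}
\begin{proof}
The isomorphism is the projection to $G$.
\end{proof}

The Burns--Hale theorem \cite{BH} states that a group is left-orderable if and only if it has no inert subgroup. In particular, a directed union of left-orderable groups is left-orderable. An inert group has finite abelianization, and each of its order-preserving actions on a totally ordered set is trivial. Nontrivial quotients and finite direct products of inert groups are inert.

\subsection{Translation numbers}
A circular ordering of $G$ determines a left-ordered group $\wt G$ with a positive, cofinal, central element $z$ such that $\wt G/\langle z\rangle=G$. The class of this extension in $H^2(G;\ZZ)$ is the \emph{Euler class}. Conversely, the quotient of a left-ordered group by such an element is circularly-orderable \cite{Zeleva}. For a subgroup $H\subset G$ we denote its preimage by $\wt H$. Define the integer $\lfloor x\rfloor$ by $z^{\lfloor x\rfloor}\leq x<z^{\lfloor x\rfloor+1}$, and set
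\[
\tau(x)=\lim_{k\to\infty}\lfloor x^k\rfloor/k \qquad (x\in\wt G).
\]
Reducing modulo $\ZZ$ gives a function $\rot:G\to S^1$.

When $G$ is countable, the dynamical realization embeds it in $\Homeo_+(S^1)$. Then $\wt G$ becomes the group of lifts to $\RR$, $z$ becomes $t\mapsto t+1$, and $\tau$ becomes Poincar\'e's translation number (see \cite[Section 2]{BC}). The following facts are classical \cite{scl, Ghys}. The first involves only finitely many elements at a time, so it holds for uncountable groups too.

\begin{enumerate}
\item[(T1)] The function $\tau$ is conjugation-invariant and additive on commuting elements, $\tau(z)=1$, and $|\tau(xy)-\tau(x)-\tau(y)|\leq1$. It follows that lifts of commuting elements commute.
\item[(T2)] For a group $G\subset\Homeo_+(S^1)$, a lift $x$ has a fixed point if and only if $\tau(x)=0$. If $G$ preserves a probability measure, for instance if it is amenable, then $\tau$ is a homomorphism on $\wt G$.
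\item[(T3)] If $\tau$ is a homomorphism on $\wt H$, then $\rot$ is a homomorphism on $H$. Its kernel is isomorphic to $\ker(\tau|_{\wt H})$, and so is left-orderable.
\end{enumerate}

We also use H\"older's theorems: a group with an Archimedean bi-ordering is abelian, and so is a group acting freely on $S^1$.

\section{Promoting with infinitely many cyclic factors}\label{main section}

\subsection{Preliminary results}
The \emph{defect} of $\tau$ on a subgroup $A\subset \wt G$ is the supremum of $|\tau(xy)-\tau(x)-\tau(y)|$ over $x,y\in A$.

\begin{lemma}\label{scaling}
Let $G$ be circularly ordered, and suppose that $h\in\wt G$ centralizes a subgroup $A\subset\wt G$ and has $\tau(h)\neq0$. Then the defect of $\tau$ on $A$ is at most $|\tau(h)|$.
\end{lemma}
\begin{proof}
We may assume that $G$ is countable, so that $\wt G$ acts on $\RR$, and that $\tau(h)>0$. Then $h$ is conjugate in $\Homeo_+(\RR)$ to $t\mapsto t+1$. Hence $A$ has a translation number $\tau_h$ relative to $h$, of defect at most $1$. Explicitly, $\tau_h(x)=\lim j_k/k$, where $h^{j_k}(0)\leq x^k(0)<h^{j_k+1}(0)$. As $h^j(0)-j\tau(h)$ is bounded, $\tau=\tau(h)\tau_h$ on $A$.
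\end{proof}

\begin{lemma}\label{root}
For each circular ordering of $P=G\times\ZZ/n\ZZ$ there is a central element $s\in\wt P$ with $\tau(s)=1/n$. Hence $\tau$ has defect at most $1/n$ on $\wt P$.
\end{lemma}
\begin{proof}
By (T1) the preimage of $\ZZ/n\ZZ$ is central, and $\tau$ is a homomorphism on it. By (T3), $\rot$ is injective on $\ZZ/n\ZZ$, so its image is $\mu_n$. This provides $s$, and Lemma \ref{scaling} gives the bound.
\end{proof}

\begin{proposition}\label{character}
If $G\times\ZZ/n\ZZ$ is circularly-orderable for infinitely many multiples $n$ of $d$, then there is a homomorphism $\phi:G\to S^1$ such that $\phi^{-1}(\mu_d)$ is left-orderable.
\end{proposition}
\begin{proof}
Let $n_1<n_2<\cdots$ be such multiples, and put $P=G\times\ZZ/d\ZZ$. Circularly order each $G\times\ZZ/n_j\ZZ$ and restrict the ordering to $P$. We obtain left-ordered central extensions $E_j$ of $P$ by $\langle z_j\rangle$, whose translation numbers $\tau_j$ have defect at most $1/n_j$ by Lemma \ref{root}.

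Fix a nonprincipal ultrafilter $\omega$ on $\NN$. The ultraproduct $\prod_\omega E_j$ is left-ordered. Let $E$ consist of its elements represented by sequences $(x_j)$ such that all $x_j$ have the same image in $P$ and $\tau_j(x_j)$ is bounded. Then $E$ is a subgroup. It surjects onto $P$, since each element of $P$ has a lift with $\tau_j\in[0,1)$. The kernel is generated by $z=(z_j)$, since a bounded sequence of integers is constant on a set in $\omega$.

The defects tend to zero, so $\tau_\omega((x_j))=\lim_\omega\tau_j(x_j)$ is a homomorphism $E\to\RR$, and $\tau_\omega(z)=1$. It induces a homomorphism $\chi:P\to S^1$ whose kernel is isomorphic to $\ker\tau_\omega$, and is therefore left-orderable. In particular $\chi$ maps $\ZZ/d\ZZ$ isomorphically onto $\mu_d$. Setting $\phi=\chi|_G$, Lemma \ref{lex} gives $\phi^{-1}(\mu_d)\cong\ker\chi$.
\end{proof}

\subsection{The main theorem}

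\begin{proof}[Proof of Theorem \ref{main}]
Every homomorphism $G\to S^1$ sends $G[d]$ into $\mu_d$, so the first assertion follows from Proposition \ref{character}.

Suppose its hypothesis holds for every finite order $d$ occurring in $G/G'$. These orders are closed under least common multiples, so the corresponding groups $G[d]$ form a directed family, and their union is left-orderable. The quotient of $G$ by this union is torsion-free abelian. Hence $G$ is left-orderable. The converse is the lexicographic construction.
\end{proof}

The same proposition constrains the obstruction spectrum.

\begin{corollary}\label{periodic}
Suppose $e=e(G)$ is finite and $d\mid e$. Among the integers $n$ with $\gcd(n,e)=d$, the group $G\times\ZZ/n\ZZ$ is circularly-orderable either for all of them or for only finitely many. In particular, if $G$ is circularly-orderable then $\Ob(G)$ is eventually periodic.
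\end{corollary}
\begin{proof}
Suppose there are infinitely many, and take $\phi$ from Proposition \ref{character}. If $\gcd(n,e)=d$, then $\phi^{-1}(\mu_n)\cap G[e]$ lies in $\phi^{-1}(\mu_d)$ and is left-orderable. Since $G/G[e]$ is torsion-free abelian, $\phi^{-1}(\mu_n)$ is left-orderable. Now apply Lemma \ref{lex}.
\end{proof}

With control of the second homology, the cohomological criterion of Clay and Ghaswala and the Milnor--Wood inequality give an effective statement. Every finitely presented group satisfies its hypotheses for some $g$.

\begin{proposition}\label{single}
Suppose that $e=e(G)$ is finite and that $H_2(G;\QQ)$ is spanned by classes of closed oriented surfaces of genus at most $g$, where $g\geq1$. Let $n\in\NN$ be a multiple of $e$ with $n>2g-2$. Then $G$ is left-orderable if and only if $G\times\ZZ/n\ZZ$ is circularly-orderable.
\end{proposition}
\begin{proof}
Suppose the product is circularly-orderable. By \cite[Theorem 3.6]{CG}, some circular ordering of $G$ has Euler class $n\alpha$ with $\alpha\in H^2(G;\ZZ)$. By the Milnor--Wood inequality \cite{Wood}, the value of $n\alpha$ on each of the given surfaces is at most $2g-2<n$ in absolute value. So $\alpha$ vanishes on $H_2(G;\ZZ)$, that is, $\alpha\in\operatorname{Ext}(G/G',\ZZ)$. Its restriction to $G[e]$ is pulled back from $\operatorname{Ext}(G[e]/G',\ZZ)$, which is annihilated by $e$. The left-ordered extension $\wt G$ therefore splits over $G[e]$. Thus $G[e]$, and hence $G$, is left-orderable. The converse is again lexicographic.
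\end{proof}

The case $g=1$ contains the criterion of \cite{CG} for rational homology spheres and Ivanov's criterion for virtual knot groups \cite{Ivanov}. The threshold $2g-2$ is sharp; see Remark \ref{genus sharp}.

\section{Circularly-orderable direct products}\label{product section}

\subsection{Preliminary results}
The next two lemmas use a familiar argument about centralizers of minimal actions; for a related statement see \cite[Proposition 5.4]{BMRT}. We need the following facts on minimal sets \cite[Proposition 5.6]{Ghys}, \cite[Section 3.5]{DNR}. A group acting on $S^1$ without a finite orbit has a unique minimal set, which is $S^1$ or a Cantor set. A finitely generated group acting on $\RR$ without a global fixed point has either a closed discrete orbit, or a nonempty closed invariant set contained in all others.

\begin{lemma}\label{dichotomy}
For every circular ordering of $G\times H$, the function $\tau$ is a homomorphism on at least one of $\wt G$ and $\wt H$.
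\end{lemma}
\begin{proof}
A failure would be witnessed by four elements, so we may assume that $G\times H$ is countable and acts on $S^1$. By (T2) it suffices to find a probability measure preserved by one factor.

This is clear if $G$ has a finite orbit. Otherwise let $M$ be the unique minimal set of $G$, which is preserved by $H$. Collapsing the closure of each complementary interval gives a circle on which $G\times H$ acts, with $G$ acting minimally. The fixed set of any $h\in H$ on this circle is closed and $G$-invariant. If it is nonempty, then $h$ acts trivially on this circle, hence on a dense subset of $M$, hence on $M$. By H\"older's theorem $H$ acts on $M$ through an abelian group, and so preserves a probability measure.
\end{proof}

\begin{lemma}\label{fibre}
Let $J_1,J_2$ be inert groups and $\phi_i:J_i\to Z$ surjections onto a finite cyclic group. Then $P=\{(x,y)\in J_1\times J_2\mid\phi_1(x)=\phi_2(y)\}$ is not left-orderable.
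\end{lemma}
\begin{proof}
Otherwise $P$, being countable and nontrivial, acts on $\RR$ without a global fixed point. The groups $A_i=\ker\phi_i$ are finitely generated, commuting, normal subgroups of $P$, with $P/A_1\cong J_2$ and $P/A_2\cong J_1$. The group $P$ acts on the fixed set of $A_i$ through an inert group, hence trivially. So neither $A_i$ has a global fixed point.

Let $B_i$ be the set of elements of $A_i$ having a fixed point. It is invariant under conjugation by $P$. We claim that $B_i$ is a proper subgroup of $A_i$ for some $i$. If $A_1$ has a closed discrete orbit, then $B_1$ is the kernel of the action of $A_1$ on that orbit. If not, let $M$ be the smallest nonempty closed $A_1$-invariant set. It is preserved by $A_2$, and is contained in the fixed set of each element of $B_2$. So $B_2$ is the kernel of the action of $A_2$ on $M$. This proves the claim, and by symmetry we take $i=1$.

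Declare a nontrivial coset $aB_1$ to be positive if $a(t)>t$ for all $t$. Evaluating at a fixed point of $b\in B_1$ shows that $a$ and $ab$ have the same sign, so this defines an ordering of $A_1/B_1$ invariant under conjugation by $P$. It is Archimedean, since $a^k(0)\to\infty$ for positive $a$. Thus $A_1/B_1$ is infinite and abelian. The conjugation action of $P$ on it preserves the ordering and factors through the finite group $P/A_1A_2$, so it is trivial. As $P$ surjects onto $J_1$, the subgroup $B_1$ is normal in $J_1$, and $A_1/B_1$ is central in $J_1/B_1$ with cyclic quotient. So $J_1/B_1$ is infinite and abelian, which is impossible for an inert group.
\end{proof}

\begin{proposition}\label{kernel}
Let $\phi:G\to C$ and $\psi:H\to C$ be homomorphisms with left-orderable kernels, where $C$ is circularly-orderable and $\psi(H)$ is central. The kernel of $(g,h)\mapsto\phi(g)\psi(h)$ is left-orderable if and only if $\phi(J)\neq\psi(K)$ for all inert subgroups $J\subset G$ and $K\subset H$.
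\end{proposition}
\begin{proof}
Suppose $\phi(J)=\psi(K)$ with $J,K$ inert. This group is an abelian quotient of $K$, so it is finite, and it is cyclic because it lies in $C$. Applying Lemma \ref{fibre} to $\phi|_J$ and $h\mapsto\psi(h)^{-1}$ gives a subgroup of the kernel that is not left-orderable.

Conversely, suppose the kernel has an inert subgroup, with projections $J\subset G$ and $K\subset H$. Then $\phi(J)=\psi(K)$. If one projection were trivial, the other would be an inert subgroup of $\ker\phi$ or $\ker\psi$. So both are nontrivial, and hence inert.
\end{proof}

\subsection{Products of two groups}
The preimages of distinct direct factors commute. So by (T1), if $\tau$ is a homomorphism on the preimage of each of several factors, then it is a homomorphism on the preimage of their product.

\begin{proof}[Proof of Theorem \ref{products}]
The conditions are sufficient by Proposition \ref{kernel} and the lexicographic construction. For necessity, by the same proposition, it is enough to find a homomorphism $G\times H\to C$ with left-orderable kernel and circularly-orderable target that satisfies (1).

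Fix a circular ordering of $G\times H$, with left-ordered extension $E$. By Lemma \ref{dichotomy} we may assume that $\tau$ is a homomorphism on $\wt H$. If it is also a homomorphism on $\wt G$, then $\rot:G\times H\to S^1$ is as required, by (T3).

Otherwise $\tau$ has positive defect on $\wt G$, and Lemma \ref{scaling} shows that $\tau(\wt H)$ is discrete. Let $N=\ker(\tau|_{\wt H})$. Then $N$ is normal in $E$ and $\wt H/N\langle z\rangle$ is finite cyclic. The convex hull $T$ of the normal subgroup $N$ is a convex subgroup of $E$ \cite[Lemma 3.7]{BCG}. It does not contain $z$, because $x\geq z$ implies $\tau(x)\geq1$.

Let $T_0$ be the kernel of the action of $E$ on the totally ordered set $E/T$, so that $N\subset T_0\subset T$. Choose a well-ordering of $E/T$ beginning with the coset $T$, and left-order $E/T_0$ by comparing two elements at the first point where they differ. In this ordering $z$ is positive and cofinal, so $C=E/T_0\langle z\rangle$ is circularly-orderable. The kernel of the surjection $G\times H\to C$ is isomorphic to $T_0$, which is left-orderable. The image of $H$ is a quotient of $\wt H/N\langle z\rangle$, so it is finite cyclic. It commutes with the image of $G$, so it is central.

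The last assertion of the theorem holds because $H'\subset\ker\psi$.
\end{proof}

\subsection{Direct powers}

\begin{proposition}\label{power bound}
If $e=e(G)$ is finite and $G^{\Omega(e)+2}$ is circularly-orderable, then $G$ is left-orderable.
\end{proposition}
\begin{proof}
Put $k=\Omega(e)+1$. By Lemma \ref{dichotomy}, $\tau$ is a homomorphism on the preimage of every factor, with at most one exception. By (T3) there is a homomorphism
\[
G^k\to S^1,\qquad (g_1,\dots,g_k)\mapsto\phi_1(g_1)+\dots+\phi_k(g_k),
\]
with left-orderable kernel.

Suppose $G$ is not left-orderable. Then neither is $G[e]$, so $G[e]$ has an inert subgroup $J$. We have $\phi_i(J)=\mu_{d_i}$ with $d_i\mid e$, and $d_i>1$ because $\ker\phi_i$ is left-orderable. There are $\Omega(e)$ prime powers $q>1$ dividing $e$. Let $v_i\in\{0,1\}^{\Omega(e)}$ record which of them divide $d_i$.

We now use a linear algebra argument from extremal set theory (see \cite{Lindstrom}). The $k$ nonzero vectors $v_i$ satisfy a nontrivial linear relation over $\QQ$. Let $I_+$ and $I_-$ index its positive and negative coefficients. These sets are disjoint and nonempty, and comparing supports gives $\operatorname{lcm}_{i\in I_+}d_i=\operatorname{lcm}_{i\in I_-}d_i$. So the inert subgroups $J^{I_+}\subset G^{I_+}$ and $J^{I_-}\subset G^{I_-}$ have the same image in $S^1$, contradicting Proposition \ref{kernel}.
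\end{proof}

If all direct powers of $G$ are circularly-orderable, the proposition applies to each finitely generated subgroup, and so $G$ is left-orderable. Powers of left-orderable groups are left-orderable. This proves Theorem \ref{powers} apart from its last sentence, which is Proposition \ref{power sharp}.

\begin{remark}
For amenable $G$ there is no exceptional factor, so the power $\Omega(e)+1$ suffices. The Promislow group is amenable and not left-orderable, has $e=4$, and has circularly-orderable square \cite{CG}. We conclude that its cube is not circularly-orderable.
\end{remark}

\section{The obstruction spectra of circularly-orderable groups}\label{spectrum section}

All of our examples come from the following result.

\begin{theorem}\label{examples}
Let $m\geq1$ and let $F\subset\NN$ be finite and nonempty. There is a finitely presented, torsion-free, non-left-orderable group $G=G(m,F)$, with $G/G'$ finite of exponent $m$, such that for all $n\geq1$
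\[
G\times\ZZ/n\ZZ\text{ is circularly-orderable}\iff m\nmid n\ \text{ or }\ n\text{ divides an element of }F.
\]
In particular $G$ is circularly-orderable.
\end{theorem}

We build $G$ from blocks joined in a cycle, identifying a central element of each block with a commutator in the preceding one. The cycle prevents $G$ from being left-orderable, while cutting it at any block leaves a left-orderable subgroup.

\subsection{The construction}
Let $\Delta\subset\PSL(2,\RR)$ be the $(2,3,7)$-triangle group. Its group of lifts to $\RR$ is
\[
\wt\Delta=\langle a,b,c\mid a^2=b^3=c^7=abc\rangle,
\]
where $u=abc$ is the unit translation \cite{Milnor}. This is the perfect left-orderable group of Thurston \cite{Thurston} and Bergman \cite{Bergman}. We use three of its properties.

\begin{enumerate}
\item[(D1)] The exponent-sum matrix of the three relations has determinant $\pm1$. So $\wt\Delta$ is perfect, and each of its actions on $S^1$ lifts to $\RR$: any lifts of $a,b,c$ can be corrected by integer translations so as to satisfy the relations.
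\item[(D2)] The group $\Delta$ has torsion-free subgroups of finite index. Each such $\Sigma$ is a Fuchsian surface group of some genus $g\geq2$, with Euler number $\pm(2g-2)$. So $u^{2g-2}$ is a product of $g$ commutators in $\wt\Sigma$.
\item[(D3)] The group $\Delta$ acts $2$-transitively on the projective line over $\FF_{337}$, and each element of finite order fixes a point. Indeed, $\Delta$ surjects onto $\PSL(2,\FF_p)$ for every prime $p\equiv\pm1\pmod 7$ \cite{Macbeath}. For $p=337$, elements of order $2$, $3$ or $7$ have their eigenvalues in $\FF_p$, because $4$, $6$ and $14$ divide $336$.
\end{enumerate}

A \emph{block} consists of a left-orderable group $\Gamma$, a central element $u\in\Gamma$, a finite $\Gamma/\langle u\rangle$-set $X$, and an integer $r\geq 1$. We take the following blocks.
\begin{itemize}
\item For each prime $p\mid m$, a \emph{cyclic block}. Here $\Gamma=\langle t\rangle\cong\ZZ$, $u=t^p$, $X=\Gamma/\langle u\rangle$ and $r=p^{\nu-1}$, where $p^\nu$ is the largest power of $p$ dividing $m$.
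\item For each $r\in F$, a \emph{triangle block}. Here $\Gamma=\wt\Delta$, $u=abc$, and $X$ is the projective line in (D3).
\end{itemize}
In both cases $\Gamma$ is generated by roots of $u$.

Given a block, let $V\subset\ZZ^X$ be the lattice of vectors with coordinate sum zero. Let $\beta$ be the dot product on $V$, divided by $2$ if $|X|=2$. It is integer-valued, $\Gamma$-invariant, and takes the value $1$. Let $N$ be the nilpotent group $V\times V\times\ZZ$ with multiplication
\[
(x,y,j)(x',y',j')=(x+x',\,y+y',\,j+j'+\beta(x,y')).
\]
The element $w=(0,0,1)$ is a commutator in $N$. Let $\Gamma$ act by $\gamma(x,y,j)=(\gamma x,\gamma y,j)$, and put $L=N\rtimes\Gamma$. Then $\langle u,w\rangle\cong\ZZ^2$ is central in $L$, and $L/\langle w\rangle=V^2\rtimes\Gamma$ is left-orderable.

Number the blocks $1,\dots,k$, reading indices modulo $k$, and define
\[
G=G(m,F)=(L_1\times\dots\times L_k)/R,\qquad R=\langle\, w_i^{-1}u_{i+1}^{r_{i+1}}\mid 1\leq i\leq k\,\rangle.
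\]
This group is finitely presented. The elements $u_1,\dots,u_k$ form a basis of a central subgroup $U\cong\ZZ^k$ of $G$, and $G/U=\prod_i V_i^2\rtimes(\Gamma_i/\langle u_i\rangle)$. Killing $N_i$ and all $L_j$ with $j\neq i$ defines a surjection
\[
\pi_i:G\to C_i=\Gamma_i/\langle u_i^{r_i}\rangle .
\]
The group $C_i$ is circularly-orderable: for a cyclic block it is $\ZZ/p^\nu\ZZ$, and for a triangle block it acts faithfully on $\RR/r_i\ZZ$. Set $K_i=\pi_i^{-1}(\langle u_i\rangle)$.

\begin{lemma}\label{cut}
Each $K_i$ is left-orderable.
\end{lemma}
\begin{proof}
After shifting indices we may take $i=k$. For $1\leq j\leq k$ let $M_j$ be the normal subgroup of $G$ generated by $u_k$ and the images of $L_j,\dots,L_{k-1}$. Then
\[
K_k\supset M_1\supset\dots\supset M_k=\langle u_k\rangle\cong\ZZ,
\]
and the description of $G/U$ gives $K_k/M_1\cong V_k^2$. It remains to show that $M_j/M_{j+1}\cong L_j/\langle w_j\rangle$ for $j<k$, since then all successive quotients are left-orderable.

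The map $L_j\to M_j/M_{j+1}$ is onto and kills $w_j=u_{j+1}^{r_{j+1}}$. Let $x$ lie in its kernel. Then $x$ is the $j$-th coordinate of an element $\prod_l(w_l^{-1}u_{l+1}^{r_{l+1}})^{c_l}$ of $R$ whose $k$-th coordinate lies in $\langle u_k\rangle$ and whose first $j-1$ coordinates are trivial. The $l$-th coordinate of this element is $w_l^{-c_l}u_l^{r_lc_{l-1}}$. Hence $c_k=c_1=\dots=c_{j-1}=0$, and $x\in\langle w_j\rangle$.
\end{proof}

\begin{lemma}\label{algebra}
The group $G$ is torsion-free, and $G/G'$ is finite of exponent $m$.
\end{lemma}
\begin{proof}
Each $w_i$ is a commutator, so $G/G'=\prod_i\bigl(W_i^2\times C_i/C_i'\bigr)$, where $W_i$ is the group of $\Gamma_i$-coinvariants of $V_i$. A cyclic block contributes $(\ZZ/p\ZZ)^2\times\ZZ/p^\nu\ZZ$. For a triangle block $C_i$ is perfect. Moreover, by $2$-transitivity all differences $\mathbf e_x-\mathbf e_y$ of distinct basis vectors have the same class $\kappa\in W_i$, and adding two of them gives $2\kappa=\kappa$. So $W_i=0$. This proves the claim about $G/G'$.

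Suppose that $(x_1,\dots,x_k)$ represents an element $g\in G$ of prime order $\ell$, and let $\gamma_j\in\Gamma_j$ be the image of $x_j$. Then $x_j^\ell=w_j^{s_j}u_j^{c_j}$ for some integers $s_j,c_j$, and $\gamma_j^\ell=u_j^{c_j}$. As $K_j$ is torsion-free, $\gamma_j\notin\langle u_j\rangle$. As $\Gamma_j$ is torsion-free and $u_j$ is central, it follows that $\ell\nmid c_j$ for every $j$.

Let $i$ index a triangle block. By (D3), $\gamma_i$ fixes some $y\in X_i$, so it permutes the basis $\{\mathbf e_x-\mathbf e_y\mid x\neq y\}$ of $V_i$. Hence on $V_i^2$ the kernel of $1+\gamma_i+\dots+\gamma_i^{\ell-1}$ equals the image of $1-\gamma_i$. The $V_i^2$-component of $x_i$ lies in this kernel, so $x_i$ is conjugate in $L_i$ to $w_i^b\gamma_i$ for some integer $b$. Since $x_i^\ell$ is central, $s_i=b\ell$. The exponent of $u_{i+1}$ in $g^\ell\in U$ is therefore $r_{i+1}b\ell+c_{i+1}$, which is not divisible by $\ell$. This contradicts $g^\ell=id$.
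\end{proof}

\subsection{Actions on the line and the circle}
If a homeomorphism of $\RR$ or $S^1$ has a fixed point, then it has one in every nonempty closed invariant set, namely the limit of a forward or backward orbit. So finitely many commuting homeomorphisms which each have a fixed point have a common one. Note also that a homeomorphism of $\RR$ has the same fixed points as its nonzero powers.

\begin{lemma}\label{not LO}
The group $G$ is not left-orderable.
\end{lemma}
\begin{proof}
It suffices to show that every action of $G$ on $\RR$ has a global fixed point. Suppose some $u_i$ has no fixed point. After conjugating, it acts as $t\mapsto t\pm1$, so $G$ acts by lifts of circle homeomorphisms. By (T2), $\tau$ is a homomorphism on the image of the nilpotent group $N_{i-1}$, so $\tau(w_{i-1})=0$. But $\tau(w_{i-1})=\tau(u_i^{r_i})=\pm r_i$, a contradiction.

Hence the common fixed set $Y$ of the $u_i$ is nonempty. It is $G$-invariant. Each $\Gamma_i$ is generated by roots of $u_i$, so it fixes $Y$ pointwise. Thus $G$ acts on $Y$ through a finitely generated nilpotent group with finite abelianization. Such a group is finite, so the action on $Y$ is trivial.
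\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Only the displayed equivalence remains. Suppose $m\nmid n$, and choose a cyclic block $i$ with $p^\nu\nmid n$. Embedding $C_i$ in $S^1$, we have $\pi_i^{-1}(\mu_n)\subset K_i$. Suppose instead that $n\mid r_i$ for a triangle block $i$. Then $\langle u_i\rangle\subset C_i$ contains a central subgroup of order $n$, whose preimage lies in $K_i$. In either case $G\times\ZZ/n\ZZ$ is circularly-orderable by Lemmas \ref{lex} and \ref{cut}.

Now suppose that $m\mid n$, that $n$ divides no element of $F$, and that $P=G\times\ZZ/n\ZZ$ is circularly ordered. Let $P$ act on $S^1$ by the dynamical realization, and take $s\in\wt P$ from Lemma \ref{root}.

Let $i$ index a triangle block. By (D1) the map $\Gamma_i\to P$ lifts to $\rho:\Gamma_i\to\wt P$. We claim that $\theta=\tau(\rho(u_i))$ is zero. Since $\rot$ is a homomorphism on the image of $N_{i-1}$, it vanishes on $w_{i-1}=u_i^{r_i}$. So $r_i\theta\in\ZZ$. Let $\delta>0$ generate the cyclic group $\theta\ZZ+\frac1n\ZZ$. Some $h\in\langle\rho(u_i),s\rangle$ has $\tau(h)=\delta$, and $h$ centralizes $\rho(\Gamma_i)$. By Lemma \ref{scaling}, $\tau$ has defect at most $\delta$ on $\rho(\Gamma_i)$. By conjugation-invariance, $|\tau|$ is then at most $\delta$ on a commutator in $\rho(\Gamma_i)$, and at most $(2g-1)\delta$ on a product of $g$ commutators. So (D2) gives
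\[
|\theta|\leq\frac{2g-1}{2g-2}\,\delta<2\delta .
\]
If $\theta\neq0$ then $|\theta|=\delta$, so $\frac1n\in\theta\ZZ\subset\frac1{r_i}\ZZ$. This means $n\mid r_i$, contrary to assumption, and the claim follows.

Thus the $u_i$ belonging to triangle blocks have a nonempty common fixed set $Y\subset S^1$, which is closed and $P$-invariant. Each $\rho(u_i)$ has translation number zero, so it fixes the preimage of $Y$ in $\RR$ pointwise, and so do its roots. Hence the groups $\Gamma_i$ of the triangle blocks act trivially on $Y$. It follows that $P$ acts on $Y$ through a solvable group, and so preserves a probability measure.

By (T2) and (T3), $\rot:P\to S^1$ is a homomorphism with left-orderable kernel. It maps $\ZZ/n\ZZ$ isomorphically onto $\mu_n$, and maps $G$ into $\mu_m\subset\mu_n$. By Lemma \ref{lex} its kernel is isomorphic to $G$, contradicting Lemma \ref{not LO}.
\end{proof}

\subsection{The classification of obstruction spectra}
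A free product of circularly-orderable groups is circularly-orderable, and its obstruction spectrum is the union of the spectra of the factors \cite[Lemma 4.12]{BCG}.

\begin{proof}[Proof of Theorem \ref{spectra}]
Spectra are closed under taking multiples because circular-orderability passes to subgroups. Those of finitely generated groups are eventually periodic by Corollary \ref{periodic}.

Conversely, let $S$ be closed under taking multiples. Since $\Ob(\ZZ)=\emptyset$, we assume that $S$ is nonempty. For $m\geq2$ we have $\Ob(G(m,\{1\}))=m\NN$, and the free product of these groups over $m\in S$ proves (1).

Suppose that $S$ is also eventually periodic, with period $e$. Let $D$ be the set of divisors $d$ of $e$ for which $d\NN\setminus S$ is finite. If $n\in S$ and $d=\gcd(n,e)$, then every multiple of $d$ is congruent modulo $e$ to arbitrarily large multiples of $n$. So all large multiples of $d$ lie in $S$, and $d\in D$. Therefore $S=\bigcup_{d\in D}(S\cap d\NN)$.

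For $d\in D$ put $F_d=\{1\}\cup(d\NN\setminus S)$. No divisor of an element of $F_d$ lies in $S$, so $\Ob(G(d,F_d))=S\cap d\NN$. The free product of these finitely many groups is finitely presented and torsion-free, with spectrum $S$.
\end{proof}

For example, the set of composite numbers is an obstruction spectrum, but not that of a finitely generated group.

\subsection{Sharpness of the criteria}

\begin{corollary}\label{optimal}
Let $T$ be the set of finite orders of elements of some abelian group, and let $S\subset\NN$. The following are equivalent.
\begin{enumerate}
\item If the set of finite orders in $G/G'$ is $T$, and $G\times\ZZ/n\ZZ$ is circularly-orderable for all $n\in S$, then $G$ is left-orderable.
\item $S$ contains infinitely many multiples of each $d\in T$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{main} shows that (2) implies (1). Suppose $S\cap d\NN$ is finite for some $d\in T$. The group $B_q=\langle x,y\mid yxy^{-1}=x^{q+1}\rangle$ is left-orderable, with abelianization $\ZZ\times\ZZ/q\ZZ$. By Theorem \ref{examples} and the lexicographic construction, $G(d,\{1\}\cup(S\cap d\NN))\times\bigoplus_{q\in T}B_q$ is a counterexample to (1).
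\end{proof}

\begin{proposition}\label{power sharp}
For every $e\geq1$, the non-left-orderable group $G=G(e,\{e\})$ has $e(G)=e$, and $G^{\Omega(e)+1}$ is circularly-orderable.
\end{proposition}
\begin{proof}
Consider a cyclic block, with its map $\pi:G\to\ZZ/p^\nu\ZZ$ and left-orderable subgroup $K=\pi^{-1}(p\ZZ/p^\nu\ZZ)$. For $0\leq b\leq\nu$ define
\[
\Phi_b:G^b\to\ZZ/p^\nu\ZZ,\qquad\Phi_b(g_1,\dots,g_b)=\sum_{j=1}^b p^{\nu-j}\pi(g_j).
\]
For $b\geq1$, projection to the last coordinate maps $\ker\Phi_b$ into $K$, with kernel $\ker\Phi_{b-1}$. By induction $\ker\Phi_\nu$ is left-orderable. Taking the product over all primes $p\mid e$ gives a homomorphism $G^{\Omega(e)}\to\ZZ/e\ZZ$ with left-orderable kernel. Hence $G^{\Omega(e)+1}$ maps with left-orderable kernel to $G\times\ZZ/e\ZZ$, which is circularly-orderable by Theorem \ref{examples}.
\end{proof}

\begin{remark}\label{genus sharp}
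For each $e$ there are infinitely many $g$ with $e\mid 2g-2$ for which Proposition \ref{single} fails at $n=2g-2$. Choose $\Sigma$ in (D2) acting trivially on $X$, of large genus $g$ with $e\mid 2g-2$, and let $G=G(e,\{2g-2\})$. The finitely presented group $\Lambda=\prod L_j$ does not depend on $g$. In the exact sequence
\[
H_2(\Lambda;\QQ)\to H_2(G;\QQ)\to R\otimes\QQ\to H_1(\Lambda;\QQ),
\]
the kernel of the last map is spanned by $w_{i-1}^{-1}u_i^{2g-2}$, where $i$ indexes the triangle block. Since $N_{i-1}$ commutes with $\wt\Sigma\subset\Gamma_i$, the commutator $w_{i-1}^{-1}$ can be absorbed into one of the $g$ commutators in (D2). So this element is the image of a surface class of genus $g$. For large $g$, then, $H_2(G;\QQ)$ is spanned by surfaces of genus at most $g$. Yet $G\times\ZZ/(2g-2)\ZZ$ is circularly-orderable and $G$ is not left-orderable.
\end{remark}

The groups $G(m,F)$ contain free abelian subgroups of large rank, so they are not $3$-manifold groups. In view of the topological motivation of \cite{BCG}, we close with the following.

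\begin{question}
Which subsets of $\NN_{>1}$ arise as $\Ob(\pi_1(M))$ for a closed aspherical $3$-manifold $M$?
\end{question}

\end{document}
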